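\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper, textwidth=15.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
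\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Cat}{\infty\mathrm{Cat}}
\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\Cmon}{\mathrm{Cmon}}
\newcommand{\Mon}{\mathrm{Mon}_{\bE_\infty}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tD}{\mathrm{t}\Delta}
\newcommand{\sP}{\sSet^{\tD^\op}}
\newcommand{\hP}{\mS^{\tD^\op}}

\begin{document}

\title{A short proof of the categorical Dold--Kan correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heine's categorical Dold--Kan correspondence says that connective categorical $H\bN$-module spectra, strict symmetric monoidal $(\infty,\infty)$-categories and stratified simplicial commutative monoids have the same homotopy theory. We give a short proof, which derives both equivalences from their counterparts for spaces. The first follows by base change of presentable categories, and the second by a retract argument. The proof needs no symmetric powers, no oriented colimits and no model structure on stratified simplicial commutative monoids. That model structure and the chain model for categorical homology are recovered as consequences.
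\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

A connective $H\mathbb{Z}$-module can be described in three ways: as a spectrum with an action, as a space with a strictly commutative group law, or as a simplicial abelian group. Heine \cite{Heine} proved an analogue for higher categories, with $\bN$ in place of $\mathbb{Z}$ and stratified simplicial sets in place of simplicial sets. It is the basis of his computations of categorical homology.

His proof has two substantial steps. One shows that forgetting strictness commutes with Gray tensors, by passing through suspensions, spectrum objects and oriented pushouts. The other constructs a model structure on stratified simplicial commutative monoids, by studying symmetric powers through diagrams on orbit categories. We show that both steps can be omitted.

\subsubsection*{Modules by base change}

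In $\bE_\infty$-spaces, the finitely generated free $\bN$-modules are the discrete monoids $\bN^k$, and the maps between them are matrices. So $\bN$-modules are strict commutative monoids in spaces. Forming either structure commutes with the tensor product of presentable categories. We therefore obtain the statement for higher categories by tensoring. Compatibility with the Gray product is automatic, since it acts on the other tensor factor.

\subsubsection*{Rigidification by retraction}

Stratified simplicial sets embed into simplicial presheaves on the category of plain and thin simplices. The embedding has a retraction, the diagonal, and both functors preserve finite products. Hence stratified simplicial commutative monoids are a retract of presheaves of simplicial commutative monoids. These presheaves can be rigidified objectwise, and a retract of a localization is a localization.

\section{Main results}

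\subsubsection*{The correspondence}

We prove the main theorem of \cite{Heine}, together with the compatibilities established there.

\begin{maintheorem}[Corollary \ref{stable}, Theorem \ref{rigid}]\label{main}
The following categories are canonically equivalent:
\begin{enumerate}
\item The category of connective left, or of connective right, $H\bN$-modules in categorical spectra.
\item The category $\Cmon(\Cat)$ of strict symmetric monoidal $\infty$-categories.
\item The localization of the category of stratified simplicial commutative monoids at the maps whose underlying map of stratified simplicial sets is a weak equivalence.
\end{enumerate}
The equivalence of {\rm(1)} and {\rm(2)} lies over $\CatSp_{\geq0}\simeq\Mon(\Cat)$. It is an equivalence of presentable reduced oriented categories for left modules, and of presentable reduced antioriented categories for right modules. The equivalence of {\rm(3)} and {\rm(2)} is induced by the localization $\gamma:\Strat\to\Cat$.
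\end{maintheorem}

\subsubsection*{Chains and the model structure}

The same method gives two further results of \cite{Heine}. Neither is used to prove Theorem \ref{main}.

\begin{maincorollary}[Corollaries \ref{chains} and \ref{model}]\leavevmode
\begin{enumerate}
\item The free stratified simplicial commutative monoid $\bN[X]$ on a stratified simplicial set $X$ corresponds to the free module $H\bN\wedge\Sigma^\infty_+\gamma X$.
\item The model structure on stratified simplicial sets lifts to commutative monoids.
\end{enumerate}
\end{maincorollary}

\subsubsection*{Relation to other work}

The statements above are Heine's, and our contribution is the proof. We share with \cite{Heine} two foundational inputs, which give the statement its meaning: the delooping theorem for categorical spectra and the complicial model of $\infty$-categories (Theorems \ref{deloop} and \ref{complicial}). Neither concerns strict commutativity. We use no result proved in \cite{Heine}.

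The case of spaces is known. Its module half is an instance of Berman's description of semiadditive Lawvere theories \cite[Proposition 4.1]{Berman}. Its simplicial half is the rigidification theorem of Badzioch \cite{Badzioch} and Bergner \cite{Bergner}. We include the short proofs, following \cite[\S5.5.8, \S5.5.9]{HTT}. Base change for algebraic theories is due to Gepner, Groth and Nikolaus \cite{GGN}. Heine uses it to pass from $\infty$-categories to categorical spectra, whereas we start it at spaces.

The passage through simplicial presheaves, using a realization functor that preserves products, also occurs in Heine's proof. There it is lifted to a Quillen adjunction on commutative monoids. This requires the model structure, which he obtains from a criterion of White \cite{White}. The retract argument replaces this part. The adjunction with simplicial presheaves is due to Ozornova and Rovelli \cite{OR}, building on \cite{JT,Ara}. Proposition \ref{reflect} also follows from their Quillen equivalences; we prove it directly with standard simplicial techniques. For rigidification in other model categories see \cite{BR,Rosicky}.

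\subsubsection*{Notation and terminology}

As in \cite{Heine}, \emph{category} means $(\infty,1)$-category and \emph{$\infty$-category} means $(\infty,\infty)$-category. We write $\mS$ for the category of spaces and $\Cat$ for the category of $\infty$-categories, the limit of the categories of $(\infty,n)$-categories along the core functors. We write $\PrL$ for presentable categories and left adjoints, with its tensor product $\otimes$. Left and right modules over an algebra $A$ are denoted by ${}_A\Mod$ and $\Mod_A$. Localizations of large categories are formed in a larger universe.

\section{Recollection on monoids and higher categories}

\subsection{Commutative monoids}

\begin{definition}
Let $\bF$ be the ordinary category of the commutative monoids $\bN^k$, $k\geq0$. For a category $\mC$ with finite products, let
\[\Cmon(\mC):=\Fun^\times(\bF^\op,\mC)\]
be the category of functors that preserve finite products. Its objects are the \emph{strict commutative monoids} in $\mC$. A \emph{strict symmetric monoidal $\infty$-category} is an object of $\Cmon(\Cat)$.
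\end{definition}

If $\mC$ is an ordinary category, these are the usual commutative monoid objects. Transposition of matrices identifies $\bF^\op$ with $\bF$, so this is the definition of \cite{Heine}. A functor $F$ that preserves finite products induces a functor $\Cmon(F)$ by composition.

The following facts are \cite[Corollaries 2.4 and 2.5, Theorems 4.6 and 5.1, Proposition B.3]{GGN}.

\begin{proposition}\label{ggn}
Let $\mC$ be a presentable category and $\mM:=\Mon(\mS)$.
\begin{enumerate}
\item The categories $\Mon(\mC)$ and $\Cmon(\mC)$ are preadditive. Every finite product preserving functor from a preadditive category to $\mC$ lifts uniquely to such a functor to $\Mon(\mC)$.
\item There are natural equivalences $\Mon(\mC)\simeq\mM\otimes\mC$ and $\Cmon(\mC)\simeq\Cmon(\mS)\otimes\mC$, compatible with the free functors from $\mC$.
\item The category $\mM$ has a unique presentably symmetric monoidal structure for which the free functor $\mS\to\mM$ is symmetric monoidal.
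\end{enumerate}
\end{proposition}

\begin{notation}\label{lambda}
By (1) the forgetful functor lifts to $\nu_\mC:\Cmon(\mC)\to\Mon(\mC)$. Let $\lambda_\mC$ be its left adjoint. Then $\lambda_\mC\simeq\lambda_\mS\otimes\mC$, because the right adjoints of both lift the forgetful functor.

The semiring $\bN$ is a commutative algebra in $\mM$. For a presentably monoidal category $\mV$, we also write $\bN$ for its image under the monoidal functor $\mM\to\mM\otimes\mV\simeq\Mon(\mV)$. By (2), $\Cmon(\mV)$ is a $\mV$-bimodule in $\PrL$. An object of $\mV$ acts on a functor $\bF^\op\to\mV$ objectwise, followed by reflection into $\Cmon(\mV)$. This is the action by Day convolution used in \cite{Heine}.
\end{notation}

\subsection{Categorical spectra}

We equip $\Cat$ with the Gray tensor product $\boxtimes$. A presentable \emph{oriented} category amounts to a right module over $(\Cat,\boxtimes)$ in $\PrL$, and a presentable \emph{antioriented} category to a left module. It is \emph{reduced} if it has a zero object.

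The category $\CatSp$ of categorical spectra is the limit of the tower $\cdots\xrightarrow{\Omega}\Cat_*\xrightarrow{\Omega}\Cat_*$, where $\Omega$ takes endomorphisms of the base object. A categorical spectrum is \emph{connective} if its $n$-th term is $(n-1)$-connected for all $n$.

The next theorem is due to Stefanich \cite[Chapter 13]{Stefanich}, Masuda \cite[Theorem A]{Masuda} and Heine \cite[Corollary 5.2.36, Theorem 5.3.9]{HeineStable}.

\begin{theorem}\label{deloop}
The category $\CatSp$ has a presentably monoidal structure $\wedge$ for which $\Sigma^\infty_+:\Cat\to\CatSp$ is monoidal. This monoidal functor factors as the free functor followed by a fully faithful monoidal left adjoint
\[B^\infty:\Mon(\Cat)\to\CatSp.\]
The image of $B^\infty$ is the full subcategory $\CatSp_{\geq0}$ of connective categorical spectra.
\end{theorem}

By definition $H\bN$ is the algebra $B^\infty\bN$.

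\subsection{Stratified simplicial sets}

A \emph{stratified simplicial set} is a simplicial set with a set of \emph{thin} simplices of positive dimension that includes the degenerate ones. With the maps preserving thinness they form a category $\Strat$. Limits and colimits are formed on underlying simplicial sets. A simplex of a product is thin if its components are thin. A simplex of a colimit is thin if it is the image of a thin simplex. A \emph{stratified simplicial commutative monoid} is an object of $\Cmon(\Strat)$.

\begin{notation}
For a simplicial set $K$, let $K^\sharp$ be $K$ with all simplices of positive dimension thin. As an object of $\Strat$, the simplex $\Delta^n$ has only its degenerate simplices thin. For $n\geq1$ we obtain $\Delta^n_t$ by making the top simplex thin as well. Let $\tD\subset\Strat$ be the full subcategory on the $\Delta^n$ and the $\Delta^n_t$.
\end{notation}

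The first part of the next theorem is \cite[Theorem 1.25]{OR} for $n=\infty$. The second is the main theorem of \cite{Loubaton}.

\begin{theorem}\label{complicial}\leavevmode
\begin{enumerate}
\item There is a cartesian combinatorial model structure on $\Strat$ whose cofibrations are the monomorphisms and whose fibrant objects are the saturated complicial sets. The complicial horn extensions and thinness extensions are trivial cofibrations.
\item Its localization at the weak equivalences is $\Cat$.
\end{enumerate}
\end{theorem}

We write $\gamma:\Strat\to\Cat$ for the localization functor. Every object of $\Strat$ is cofibrant, so products of weak equivalences are weak equivalences and $\gamma$ preserves finite products.

\begin{remark}\label{sharp}
The functor $(-)^\sharp:\sSet\to\Strat$ is left Quillen for the Kan model structure. Indeed, it preserves colimits and monomorphisms. Attaching the complicial horn extension to $(\Lambda^n_k)^\sharp$ gives $(\Delta^n)^\sharp$, except that for $n\geq2$ the $k$-th face is not yet thin. One thinness extension makes it thin. Consequently $(K,Y)\mapsto K^\sharp\times Y$ is a left Quillen bifunctor.
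\end{remark}

\subsection{Localizations}

We call a functor a \emph{localization} if it exhibits its target as the result of inverting the morphisms that it sends to equivalences. No adjoint is required. Localizations are essentially surjective. We use three standard facts.

\begin{enumerate}
\item[(L1)] A functor with a fully faithful right adjoint is a localization \cite[Proposition 5.2.7.12]{HTT}.
\item[(L2)] For a combinatorial model category $\mA$ with weak equivalences $W$ and a small ordinary category $J$, the functor $\Fun(J,\mA)\to\Fun(J,\mA[W^{-1}])$ is a localization \cite[Proposition 1.3.4.25]{HA}.
\item[(L3)] A Quillen adjunction induces an adjunction between the localizations, whose counit is the derived counit \cite[Proposition 1.5.1]{Hinich}.
\end{enumerate}

\section{Proof of the categorical Dold--Kan correspondence}

\subsection{The correspondence for spaces}

Both halves of the correspondence for spaces follow from one recognition principle.

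\begin{lemma}\label{recog}
Let $P$ be an object of a presentable category $\mD$ such that $\Map_\mD(P,-)$ is conservative and preserves sifted colimits. Let $\mF\subset\mD$ be the full subcategory of finite coproducts of copies of $P$. Then the restricted Yoneda functor $\mD\to\Fun^\times(\mF^\op,\mS)$ is an equivalence.
\end{lemma}

\begin{proof}
The objects of $\mF$ are compact projective. So the left adjoint, which extends the inclusion of $\mF$, is fully faithful by \cite[Proposition 5.5.8.22]{HTT}. The right adjoint is conservative.
\end{proof}

\begin{proposition}\label{spaces}\leavevmode
\begin{enumerate}
\item There is a canonical equivalence ${}_\bN\Mod(\mM)\simeq\Cmon(\mS)$ over $\mM$.
\item The functor $\Cmon(\sSet)\to\Cmon(\mS)$ is a localization.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The free module $\bN$ corepresents the forgetful functor to $\mS$, which is conservative and preserves sifted colimits. By preadditivity the coproduct of $k$ copies of $\bN$ is $\bN^k$. The space $\Map(\bN^k,\bN^l)\simeq(\bN^l)^k$ is discrete, and passing to underlying commutative monoids identifies $\mF$ with $\bF$. Lemma \ref{recog} gives an equivalence over $\mS$. It lies over $\mM$ by Proposition \ref{ggn}(1).

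(2): The category $\Cmon(\sSet)$ carries Quillen's combinatorial simplicial model structure, with weak equivalences and fibrations created in $\sSet$ \cite[Proposition 5.5.9.1]{HTT}. Let $\mD$ be its localization. The discrete monoids $\bN^k$ are cofibrant, so $\Map_\mD(\bN^k,A)\simeq A^k$, naturally in $\bN^k\in\bF$. Thus for $P=\bN$ we have $\mF=\bF$, and the restricted Yoneda functor is the one induced by $\sSet\to\mS$.

The forgetful functor $\Map_\mD(\bN,-)$ is conservative. In both $\Cmon(\sSet)$ and $\sSet$, filtered homotopy colimits are ordinary colimits, and the homotopy colimit of a simplicial object is its diagonal. So the forgetful functor preserves sifted colimits, and Lemma \ref{recog} applies.
\end{proof}

\subsection{Strict commutative monoids are $\bN$-modules}

\begin{theorem}\label{modules}
For every presentably monoidal category $\mV$ there is a canonical equivalence
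\[\Cmon(\mV)\simeq{}_\bN\Mod(\Mon(\mV))\]
of right $\mV$-modules in $\PrL$, which identifies $\lambda_\mV$ with the free module functor. The same holds for right $\bN$-modules and left $\mV$-actions.
\end{theorem}

\begin{proof}
For a left $\mM$-module $\mN$ in $\PrL$, the action induces an equivalence
\[{}_\bN\Mod(\mM)\otimes_\mM\mN\simeq{}_\bN\Mod(\mN)\]
by \cite[Theorem 4.8.4.6]{HA}. It is natural in $\mN$ and compatible with the free module functors. Taking $\mN=\mM\otimes\mV$ and using Propositions \ref{ggn}(2) and \ref{spaces}(1), we obtain
\[\Cmon(\mV)\simeq\Cmon(\mS)\otimes\mV\simeq{}_\bN\Mod(\mM)\otimes\mV\simeq{}_\bN\Mod(\mM\otimes\mV)\simeq{}_\bN\Mod(\Mon(\mV)).\]
Every step is right $\mV$-linear, since $\mV$ acts on the last tensor factor. Proposition \ref{spaces}(1) identifies $\lambda_\mS$ with the free module functor, so the composite does the same for $\lambda_\mV\simeq\lambda_\mS\otimes\mV$.

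For the last claim, reverse the monoidal structure of $\mV$ and use that $\bN$ is commutative.
\end{proof}

\begin{corollary}\label{stable}
There are canonical equivalences
\[\Cmon(\Cat)\simeq{}_{H\bN}\Mod(\CatSp_{\geq0}),\qquad \Cmon(\Cat)\simeq\Mod_{H\bN}(\CatSp_{\geq0})\]
of presentable reduced oriented and antioriented categories, respectively, over $\Mon(\Cat)\simeq\CatSp_{\geq0}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{modules} to $(\Cat,\boxtimes)$ and transport modules along the monoidal equivalence of Theorem \ref{deloop}. All these categories are preadditive, hence reduced. The equivalences commute with the free functors, and so with their enriched right adjoints, the forgetful functors.
\end{proof}

\subsection{The diagonal of a simplicial presheaf}

No monoids appear in this subsection. Let $\sP$ and $\hP$ be the categories of presheaves on $\tD$ with values in $\sSet$ and in $\mS$. The functor $q:\sP\to\hP$ preserves finite products and is a localization by (L2).

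\begin{construction}\label{diag}
For $X\in\sP$ let $DX$ be the simplicial set with
\[(DX)_n:=X(\Delta^n)_n,\]
where simplicial operators act in both variables. An $n$-simplex is thin if it lies in the image of $X(\Delta^n_t)_n$. Degenerate simplices are thin, because every non-injective map $\Delta^n\to\Delta^m$ extends over $\Delta^n_t$.

For $Y\in\Strat$ let $cY$ be the discrete presheaf $\sigma\mapsto\Hom(\sigma,Y)$. We obtain functors
\[c:\Strat\to\sP,\qquad D:\sP\to\Strat,\qquad Dc\cong\id.\]
Both preserve finite products, since the image of a product of maps of sets is the product of the images.

The functor $D$ also preserves colimits and monomorphisms. It sends $K\times c\sigma$ to $K^\sharp\times\sigma$ for $K\in\sSet$ and $\sigma\in\tD$. So it has a right adjoint $\Sing$, given by
\[\Sing(Y)(\sigma)_k=\Hom((\Delta^k)^\sharp\times\sigma,Y).\]
\end{construction}

\begin{lemma}\label{invariant}
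The functor $D$ sends objectwise weak equivalences to weak equivalences.
\end{lemma}

\begin{proof}
Let $D'X:=\int^{[n]\in\Delta}X(\Delta^n)^\sharp\times\Delta^n$. Every bisimplicial set is Reedy cofibrant, and so is the cosimplicial object $\Delta^\bullet$ of $\Strat$. The coend of a left Quillen bifunctor is a left Quillen bifunctor for the Reedy structures \cite[Proposition A.2.9.26]{HTT}. By Remark \ref{sharp}, $D'$ therefore sends objectwise weak equivalences to weak equivalences.

The underlying simplicial set of $D'X$ is that of $DX$. Its thin simplices come from pairs $(x,\theta)$ with $\theta$ non-injective, so they are thin in $DX$. We obtain $DX$ by also making the image of each $X(\Delta^n_t)_n$ thin. In other words, there is a natural pushout square
\[
\begin{tikzcd}
\coprod_{n\geq1}X(\Delta^n_t)^\sharp\times\Delta^n \ar[r]\ar[d] & \coprod_{n\geq1}X(\Delta^n_t)^\sharp\times\Delta^n_t\ar[d]\\
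D'X\ar[r] & DX.
\end{tikzcd}
\]
The top map is a cofibration and all objects are cofibrant, so this is a homotopy pushout. The two upper corners preserve weak equivalences in $X$ by Remark \ref{sharp}. Hence so does $D$.
\end{proof}

\begin{lemma}\label{counit}
For every $Y\in\Strat$ the counit $\epsilon:D\,\Sing(Y)\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
An $n$-simplex of $Z:=D\,\Sing(Y)$ is a map $f:(\Delta^n)^\sharp\times\Delta^n\to Y$. It is thin if it extends over $(\Delta^n)^\sharp\times\Delta^n_t$. The counit restricts $f$ to the diagonal. Composition with the second projection gives a section $s:Y\to Z$, and $s\epsilon$ is precomposition with $(i,j)\mapsto(j,j)$.

For an $n$-simplex $a:[n]\to[1]$ of $\Delta^1$, define order preserving endomorphisms of $[n]\times[n]$ by
\[
u_a(i,j)=\begin{cases}(i,j)&a(j)=0,\\(\max(i,j),j)&a(j)=1,\end{cases}
\qquad
v_a(i,j)=\begin{cases}(j,j)&a(j)=0,\\(\max(i,j),j)&a(j)=1.\end{cases}
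\]
They fix the second coordinate. So they preserve the stratifications of $(\Delta^n)^\sharp\times\Delta^n$ and of $(\Delta^n)^\sharp\times\Delta^n_t$. For $\theta:[m]\to[n]$ we have $u_a\circ(\theta\times\theta)=(\theta\times\theta)\circ u_{a\theta}$, and likewise for $v$.

Hence $(a,f)\mapsto fu_a$ and $(a,f)\mapsto fv_a$ are stratified maps $(\Delta^1)^\sharp\times Z\to Z$. At the vertex $0$ they restrict to $\id$ and to $s\epsilon$, and at the vertex $1$ they agree. By Remark \ref{sharp}, $(\Delta^1)^\sharp\times Z$ is a cylinder on $Z$. So $\gamma(s\epsilon)\simeq\id$.
\end{proof}

\begin{proposition}\label{reflect}
There is a functor $L:\hP\to\Cat$ with $Lq\simeq\gamma D$. It preserves finite products and has a fully faithful right adjoint.
\end{proposition}

\begin{proof}
The functor $L$ exists by Lemma \ref{invariant}. It preserves finite products because $q$, $D$ and $\gamma$ do and $q$ is essentially surjective. By Lemma \ref{invariant}, $D$ is left Quillen for the injective model structure, in which every object is cofibrant. So by (L3), $L$ has a right adjoint, and the counit at a fibrant $Y$ is $\gamma(\epsilon)$. This is an equivalence by Lemma \ref{counit}.
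\end{proof}

\subsection{Rigidification of strict symmetric monoidal $\infty$-categories}

\begin{lemma}\label{retract}
Let $F:\mA\to\mB$ and $G:\mB\to\mC$ be functors.
\begin{enumerate}
\item If $F$ and $G$ are localizations and $F$ is essentially surjective on arrow categories, then $GF$ is a localization.
\item If $GF$ is a localization and $F$ has a section, then $G$ is a localization.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Restriction along $GF$ is fully faithful on functor categories. Suppose that a functor $H$ on $\mA$ inverts the morphisms inverted by $GF$. Then $H\simeq H'F$ for some $H'$. Every morphism inverted by $G$ is equivalent to some $F(f)$, and $GF$ inverts $f$. So $H'$ inverts it, and $H'$ factors through $G$.

(2): Let $\bar\mA$ and $\bar\mB$ be obtained by inverting the morphisms inverted by $GF$ and by $G$. Both $F$ and its section descend to these categories. So $\bar F:\bar\mA\to\bar\mB$ has a right inverse. It has a left inverse because $\bar G\bar F$ is an equivalence. Hence $\bar F$ is an equivalence, and so is $\bar G$.
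\end{proof}

\begin{theorem}\label{rigid}
The functor $\Gamma:=\Cmon(\gamma)$ induces an equivalence
\[\Cmon(\Strat)[W^{-1}]\simeq\Cmon(\Cat),\]
where $W$ is the class of underlying weak equivalences.
\end{theorem}

\begin{proof}
By Proposition \ref{reflect} there is a commutative square
\[
\begin{tikzcd}[column sep=large]
\Cmon(\sP)\ar[r,"\Cmon(q)"]\ar[d,"\Cmon(D)"'] & \Cmon(\hP)\ar[d,"\Cmon(L)"]\\
\Cmon(\Strat)\ar[r,"\Gamma"] & \Cmon(\Cat).
\end{tikzcd}
\]
The top functor is $\Fun(\tD^\op,\Cmon(\sSet))\to\Fun(\tD^\op,\Cmon(\mS))$. It is a localization by Proposition \ref{spaces}(2) and (L2). Applying (L2) to $\tD^\op\times[1]$ shows that it is essentially surjective on arrow categories.

Both $L$ and its fully faithful right adjoint preserve finite products. So $\Cmon(L)$ has a fully faithful right adjoint, and is a localization by (L1). By Lemma \ref{retract}(1) the composite functor of the square is a localization.

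The left functor has the section $\Cmon(c)$. So $\Gamma$ is a localization by Lemma \ref{retract}(2). The morphisms that it inverts are exactly those in $W$.
\end{proof}

Corollary \ref{stable} and Theorem \ref{rigid} together prove Theorem \ref{main}.

\subsection{Categorical chains and the model structure}

For $X\in\Strat$ let $\bN[X]$ be the free stratified simplicial commutative monoid on $X$. Its simplices are the formal sums of simplices of $X$, and its thin simplices are the sums of thin simplices. Thus $c\bN[X]=\bN[cX]$, the objectwise free commutative monoid.

\begin{corollary}\label{chains}
The map $X\to\bN[X]$ exhibits $\Gamma(\bN[X])$ as the free strict symmetric monoidal $\infty$-category on $\gamma X$. Under Corollary \ref{stable} it corresponds to $H\bN\wedge\Sigma^\infty_+\gamma X$.
\end{corollary}

\begin{proof}
The free commutative monoid on a set is also free in $\Cmon(\mS)$, since $\bN[-]:\sSet\to\Cmon(\sSet)$ is left Quillen. So $q\bN[cX]$ is the free object of $\Cmon(\hP)$ on $qcX$. The functor $\Cmon(L)$ preserves free objects, because the right adjoints commute with the forgetful functors. Now use $Lqc\simeq\gamma$. The equivalence of Corollary \ref{stable} also preserves free objects.
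\end{proof}

\begin{corollary}\label{model}
There is a combinatorial model structure on $\Cmon(\Strat)$ whose weak equivalences and fibrations are created in $\Strat$.
\end{corollary}

\begin{proof}
The category $\Cmon(\Strat)$ is locally presentable, and its filtered colimits are formed in $\Strat$. Let $j:X\to Y$ be a trivial cofibration in $\Strat$, and let $A\to B$ be a pushout of $\bN[j]$. By the transfer theorem \cite[Theorem 11.3.2]{Hirschhorn}, it suffices to show that $A\to B$ is a trivial cofibration in $\Strat$.

Let $P$ be the pushout of $cA\leftarrow\bN[cX]\to\bN[cY]$ in presheaves of commutative monoids on $\tD$. On discrete presheaves $D$ is left adjoint to $c$, and both preserve finite products. So $DP\cong B$. Since $cj$ is injective, we have
\[P(\sigma)=cA(\sigma)\oplus\bN[cY(\sigma)\setminus cX(\sigma)]\]
for every $\sigma\in\tD$. Hence $A\to B$ is a monomorphism. Finite coproducts in $\Cmon(\mS)$ are products, so the formula also shows that $qP$ is the pushout in $\Cmon(\hP)$.

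Applying the left adjoint $\Cmon(L)$, we find that $\Gamma A\to\Gamma B$ is a pushout of $\Gamma(\bN[j])$. The latter is an equivalence by Corollary \ref{chains}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} D.~Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J. K-Theory \textbf{14} (2014), 701--749.

\bibitem{Badzioch} B.~Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. (2) \textbf{155} (2002), 895--913.

\bibitem{Bergner} J.~E. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. \textbf{6} (2006), 1925--1955.

\bibitem{BR} J.~E. Bergner and C.~Rezk, \emph{Comparison of models for $(\infty,n)$-categories, I}, Geom. Topol. \textbf{17} (2013), 2163--2202.

\bibitem{Berman} J.~D. Berman, \emph{Higher Lawvere theories}, arXiv:1903.02991.

\bibitem{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

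\bibitem{Heine} H.~Heine, \emph{Homology of higher categories}, arXiv:2505.22640.

\bibitem{HeineStable} H.~Heine, \emph{Stable homotopy theory of higher categories}, arXiv:2605.05195. Numbering as quoted in \cite{Heine}.

\bibitem{Hinich} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016), 27--48.

\bibitem{Hirschhorn} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

\bibitem{Loubaton} F.~Loubaton, \emph{The complicial model of $(\infty,\omega)$-categories}, arXiv:2207.08504.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Masuda} N.~Masuda, \emph{The algebra of categorical spectra}, arXiv:2605.03114.

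\bibitem{OR} V.~Ozornova and M.~Rovelli, \emph{Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces}, Algebr. Geom. Topol. \textbf{20} (2020), 1543--1600.

\bibitem{Rosicky} J.~Rosick\'y, \emph{Rigidification of algebras over essentially algebraic theories}, arXiv:1206.0422.

\bibitem{Stefanich} G.~Stefanich, \emph{Higher quasicoherent sheaves}, Ph.D. thesis, University of California, Berkeley, 2021.

\bibitem{White} D.~White, \emph{Model structures on commutative monoids in general model categories}, J. Pure Appl. Algebra \textbf{221} (2017), 3124--3168.

\end{thebibliography}

\end{document}
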